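\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Coprime matchings and consecutive residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pomerance's theorem that two intervals in $[n]$
of a common even length exceeding $c(\log n)^2$ can be matched in coprime
pairs. The idea is to pair each residue class, modulo a product of small
odd primes, with the next one.
\end{abstract}

\maketitle

\section{Introduction}

Given two equally long intervals of positive integers, can the members of
one be paired off with the members of the other so that every pair is
coprime? Such a pairing is called a coprime matching. There need not be
one. If the length is odd, the even numbers may be too numerous. If the
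intervals are short, some number may have no possible partner, as happens
with $\{14,15\}$ and $\{20,21\}$.

Pomerance and Selfridge \cite{PS} showed that a coprime matching always
exists when one of the intervals is $[n]=\{1,\dots,n\}$. Bohman and Peng
\cite{BP} treated arbitrary intervals in $[n]$ of even length at least
$\exp(c(\log\log n)^2)$, and Pomerance \cite{P} reduced the required
length as follows.

\begin{theorem}[Pomerance]\label{thm:main}
For some absolute constant $c>0$ and all large $n$, any two intervals in
$[n]$ of length $2m$, where $m>c(\log n)^2$, have a coprime matching.
\end{theorem}

The purpose of this note is to give a simpler proof.

Theorem \ref{thm:main} implies that some multiple of $(\log q)^2$
consecutive integers must always include one coprime to $q$. (Take $n=2q$,
put $q$ in one interval, and translate the other by a multiple of $q$.)
So no proof can avoid an estimate for Jacobsthal's function. Let $h(k)$ be
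the least number such that, for every positive integer $q$ with at most
$k$ distinct prime factors, any $h(k)$ consecutive integers include one
coprime to $q$. Like Pomerance, we rely on Iwaniec \cite{I}.

\begin{theoremA}[Iwaniec]
There is an absolute constant $C\ge1$ such that $h(k)\le C(k\log k)^2$ for
all $k\ge2$.
\end{theoremA}

The proof in \cite{P} starts from a stronger, counting form of Theorem A.
It continues with three successive averaging arguments, an
inclusion-exclusion, and explicit estimates for Euler's function. We
replace all of this with one use of the Cauchy--Schwarz inequality and the
fact that consecutive integers are coprime. Apart from Theorem A, we quote
only Hall's marriage theorem and the elementary bound
$\prod_{p\le z}p\le4^z$ \cite[Theorem 415]{HW}.

Since the argument uses nothing but the size of $h$, it benefits from
improvements to Theorem A. For example, the bound
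$h(k)\ll k^2/(\log\log3k)^2$ stated in the recent preprint \cite{O},
inserted in Corollary \ref{cor:match} below with $k\asymp\log n/\log\log n$,
gives Theorem \ref{thm:main} for
\[
m>c\left(\frac{\log n}{\log\log n\,\log\log\log n}\right)^2.
\]
Nothing else in this note depends on that preprint.

We also recover \cite[Proposition 1]{P}, the slightly stronger statement
that is applied there to the lonely runner conjecture. For later progress
on that application, see Dumitru and Nacu \cite{DN} and Peng \cite{Pe}.

\section{The set up}

The letter $p$ always denotes a prime, and $\omega(s)$ is the number of
distinct primes dividing $s$. Following \cite{BP}, call two integers
\emph{$2$-coprime} if they have no odd prime factor in common. We shall
prove the following.

\begin{proposition}\label{prop:main}
There is an absolute constant $m_0$ with the following property. Let $k,m$
be positive integers with
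\begin{equation}\label{eq:hyp}
m\ge\max\{m_0,\ h(2k),\ k^{3/2}\}.
\end{equation}
Let $I,J$ be $m$-term arithmetic progressions of positive integers, each
with difference $1$ or $2$, such that $\omega(s)\le k$ for all
$s\in I\cup J$. If $S\subset I$ and $T\subset J$ are nonempty and
$|S|+|T|\ge m$, then some member of $S$ is $2$-coprime to some member
of $T$.
\end{proposition}

The passage from such a statement to a matching is due to Bohman and Peng.

\begin{corollary}\label{cor:match}
Assume \eqref{eq:hyp}. Two intervals of $2m$ positive integers, each
member of which has at most $k$ distinct prime factors, have a coprime
matching.
\end{corollary}

\begin{proof}
It suffices to match the $m$ even members $I$ of either interval with the
$m$ odd members $J$ of the other. If this is impossible, Hall's theorem
gives a set $S\subset I$ such that fewer than $|S|$ members of $J$ are
coprime to some member of $S$. Let $T$ be the rest of $J$. Then
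$|S|+|T|>m$, so both sets are nonempty, and Proposition \ref{prop:main}
gives $2$-coprime numbers $s\in S$, $t\in T$. As $t$ is odd, they are
coprime, contrary to the definition of $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\ge6$, and let $k\ge2$ be the maximum of $\omega$ on $[n]$. Since
$k^k\le(k!)^2\le n^2$, we have $k\log k\le2\log n$. By Theorem A, both
$h(2k)$ and $k^{3/2}$ are at most
\[
C(2k\log2k)^2\le16C(k\log k)^2\le64C(\log n)^2.
\]
So with $c=64C$ and $n$ large, Corollary \ref{cor:match} applies.
\end{proof}

\subsection{Sketch of the proof}

Suppose that $S,T$ have no $2$-coprime pair, and let $P$ be the product of
the small odd primes. Pair the class $a$ modulo $P$ in $I$ with the class
$a+1$ in $J$. Numbers from paired classes share no small odd prime, and
for all but a few ``bad'' numbers the large primes matter little. It
follows that $S$ and $T$ together take up at most about half of each pair
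of classes, so that $|S|+|T|$ is at most about $m$. The pair $1,2$ is
special, since both classes are coprime to $P$. A single good number
\emph{anywhere} in $S$ confines $T$ to about a third of the class $2$, and
a single good number in $T$ confines $S$ to about a third of the class
$1$. This one saving exceeds all the error terms, and so $|S|+|T|<m$.
Jacobsthal's function serves only to ensure that $S$ and $T$ are large
enough to contain a good number.

Several ingredients are borrowed. Jacobsthal's function is used to exclude
small sets in both \cite{BP} and \cite{P}, and the device in Lemma
\ref{lem:degree} of spending a new prime on each survivor is familiar from
the Erd\H os--Rankin construction of prime gaps. The weight $w$ below is
essentially that of \cite[Lemma 2]{P}; see also \cite[Lemma 5.1]{Pe}. We
bound it by counting pairs, as in Gallagher's larger sieve \cite{G}. The
special pair of classes plays a role similar to that of the reserve of
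universal labels in Ho's work on prime labelings \cite[\S7.2]{H}.

\section{The proof of Proposition \ref{prop:main}}

Let $k,m,I,J$ be as in the proposition. The hypotheses are symmetric in
$I$ and $J$, so both lemmas below also hold with $I$ and $J$ interchanged.

\begin{lemma}\label{lem:degree}
Each $s\in I$ is $2$-coprime to more than $k$ members of $J$.
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_m$ be the members of $J$. For each odd prime $p\mid s$,
the indices $j$ with $p\mid t_j$ lie in a single class $r_p$ modulo $p$.
Suppose that at most $k$ of the $t_j$ are $2$-coprime to $s$. For each of
these choose a new prime $p$, and put $r_p=j$. Now $[m]$ is covered by
classes $r_p$ modulo $p$ for at most $2k$ distinct primes $p$. Choose $x$
with $x\equiv-r_p\pmod p$ for all of them. Then none of $x+1,\dots,x+m$ is
coprime to their product, contradicting $m\ge h(2k)$.
\end{proof}

Put
\[
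z=\left\lfloor\frac{\log m}{10}\right\rfloor,\qquad
P=\prod_{2<p\le z}p,\qquad
w(s)=\sum_{\substack{p\,\mid\,s\\p>z}}\frac1p,
\]
and call $s$ \emph{good} if $w(s)\le1/3$. We have $P\le4^z\le m^{1/7}$ and
$k\le m^{2/3}$, so $kP^2\le m^{20/21}$. Taking $m_0$ large, we may thus
assume that $z\ge3$ and
\begin{equation}\label{eq:small}
2kP<\frac m{3P}.
\end{equation}

\begin{lemma}\label{lem:good}
Any set $X$ of $k$ members of $I$ contains a good number.
\end{lemma}

\begin{proof}
Let $n_p$ be the number of multiples of $p$ in $X$. Then $\sum_{p>z}n_p^2$
counts the triples $(x,y,p)$ where $x,y\in X$ and $p>z$ divides both. At
most $k^2$ triples have $x=y$. If $x\ne y$, then $p$ divides $|x-y|<2m$,
which leaves at most $\log(2m)/\log z$ choices for $p$. By the
Cauchy--Schwarz inequality,
\[
\Big(\sum_{x\in X}w(x)\Big)^2
=\Big(\sum_{p>z}\frac{n_p}p\Big)^2
\le\sum_{p>z}\frac1{p^2}\,\sum_{p>z}n_p^2
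\le\frac{k^2}z\Big(1+\frac{\log2m}{\log z}\Big).
\]
The right side is $O(k^2/\log\log m)$, so it is at most $k^2/9$ if $m_0$
is large. Hence the average of $w$ on $X$ is at most $1/3$.
\end{proof}

Now suppose that $S\subset I$ and $T\subset J$ are nonempty, that
$|S|+|T|\ge m$, and that every $s\in S$ shares an odd prime with every
$t\in T$. Lemma \ref{lem:degree}, applied to any $s\in S$, gives
$|S|\ge m-|T|>k$, and likewise $|T|>k$. By Lemma \ref{lem:good}, each of
$S$ and $T$ contains a good number.

Let $S_a$ and $T_a$ be the parts of $S$ and $T$ in the class $a$ modulo
$P$. Note that a residue class to an odd modulus $d$ contains at most
$m/d+1$ members of $I$, and the same is true for $J$. If $s\in S$ is good
and $\gcd(s,b,P)=1$, then each member of $T_b$ must be divisible by a
prime factor $p>z$ of $s$. Counting modulo $pP$, we get
\begin{equation}\label{eq:third}
|T_b|\le\sum_{\substack{p\,\mid\,s\\p>z}}\Big(\frac m{pP}+1\Big)
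\le\frac m{3P}+k.
\end{equation}
Symmetrically, the same bound holds for $|S_a|$ if some good $t\in T$ has
$\gcd(t,a,P)=1$. Since $1$ and $2$ are both coprime to $P$, it follows
that
\begin{equation}\label{eq:special}
|S_1|+|T_2|\le\frac{2m}{3P}+2k.
\end{equation}

Next, for every $a$ we have
\begin{equation}\label{eq:pair}
|S_a|+|T_{a+1}|\le\frac mP+2k.
\end{equation}
This is clear if one of the two sets has fewer than $k$ members, since the
other has at most $m/P+1$. Otherwise Lemma \ref{lem:good} provides good
numbers $s\in S_a$ and $t\in T_{a+1}$. As $a$ and $a+1$ are coprime,
$\gcd(s,a+1,P)=\gcd(t,a,P)=1$. So both sets obey the bound in
\eqref{eq:third}, and again \eqref{eq:pair} holds.

Adding \eqref{eq:special} to the inequalities \eqref{eq:pair} for
$a=2,\dots,P$, and using \eqref{eq:small}, we find that
\[
|S|+|T|\le m-\frac m{3P}+2kP<m.
\]
This contradiction proves Proposition \ref{prop:main}. \qed

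\end{document}
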